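# Existence of stationary plane flows of the full compressible Navier–Stokes system at every nonzero Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stationary flows of a viscous, heat-conducting ideal gas which converge to a prescribed uniform stream, both in the whole plane and over a small bump on a slip wall. The stream may be subsonic, sonic or supersonic, and the smallness condition on the sources and on the bump is uniform as the Mach number crosses one. The main tool is a stability estimate for approximate solutions of the mixed-type Chaplygin system. It prevents a flow with bounded Dirichlet integral from drifting away from the prescribed state. Existence then follows from energy estimates and the Leray–Schauder degree.

## 1. Introduction

Steady plane motions of a viscous, heat-conducting ideal gas are governed by

$$
\begin{cases}
\operatorname{div}(\rho u)=G,\\
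\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}S+\rho F,\\
\operatorname{div}\big[\big(\rho(c_vT+\tfrac12|u|^2)+P\big)u\big]=\operatorname{div}(Su+\kappa\nabla T)+\rho u\cdot F+H .
\end{cases}\tag{1.1}
$$

The unknowns are the density $\rho$, the velocity $u$ and the temperature $T$. The pressure is $P=\rho T$, and the viscous stress is $S=\mu(\nabla u+\nabla u^{\top})+\lambda(\operatorname{div}u)I$. The constants satisfy $c_v,\kappa,\mu,\mu+\lambda>0$. The mass source $G$, the force $F$ and the heat source $H$ are given functions of $x$. We require

$$
W:=(\rho,u,T)\to W_\infty=(1,u_\infty,1)\quad\text{as }|x|\to\infty,\qquad u_\infty=(U,0),\quad U>0. \tag{1.2}
$$

With $c_p=c_v+1$ and $\gamma=c_p/c_v$, the Mach number of the stream is $M=U/\sqrt\gamma$. We treat two domains.

**(I)** $\Omega=\mathbb R^2$. In this case we put $h=0$.

**(II)** $\Omega=\{x_2>h(x_1)\}$, where $h$ is smooth and supported in $[-1,1]$. Writing $\mathbf n,\mathbf t$ for the unit normal and tangent, we impose

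$$
u\cdot\mathbf n=0,\qquad \mathbf t\cdot S\mathbf n=0,\qquad \partial_{\mathbf n}T=0\qquad\text{on }\partial\Omega. \tag{1.3}
$$

If $h>0$ on $(-1,1)$, reflection turns (II) into the flow past the symmetric airfoil $\{|x_1|\le1,\ |x_2|\le h(x_1)\}$.

For strong solutions, (1.1) is equivalent to

$$
\mathcal E(W)=(0,\ \operatorname{div}S,\ \kappa\Delta T+S:\nabla u)+g(W), \tag{1.4}
$$

where

$$
\begin{aligned}
\mathcal E&=(\mathcal E_\rho,\mathcal E_u,\mathcal E_T)=\big(\operatorname{div}(\rho u),\ \rho u\cdot\nabla u+\nabla P,\ c_v\rho u\cdot\nabla T+P\operatorname{div}u\big),\\
g&=(g_\rho,g_u,g_T)=\big(G,\ \rho F-Gu,\ H+G(\tfrac12|u|^2-c_vT)\big).
\end{aligned}
$$

**Notations.** We write $w=W-W_\infty$, $y^+=\max(y,0)$, $v^\perp=(-v_2,v_1)$ and $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$. The $L^p$ norm is $\|\cdot\|_p$, and $\langle f\rangle_B$ is the mean of $f$ over $B$. The notation $a\lesssim b$ means $a\le Cb$. The size of the data is

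$$
d=\|(G,F,H)\|_{L^1\cap L^4}+\|\nabla G\|_{L^2\cap L^4}+\|h\|_{C^4}.
$$

Our main result is the following.

**Theorem 1.1.** *Let $0<M_0\le M_1<\infty$. There are $d_0,C>0$, depending only on $M_0,M_1,c_v,\kappa,\mu,\lambda$, with the following property. If $M\in[M_0,M_1]$ and $0<d\le d_0$, then in both cases (I) and (II) the problem has a solution with $\rho\in W^{1,4}_{loc}(\overline\Omega)$ and $(u,T)\in W^{2,4}_{loc}(\overline\Omega)$. The convergence (1.2) is uniform, and*

$$
\|\nabla W\|_{L^2\cap L^4}+\|\nabla^2(u,T)\|_{L^2\cap L^4}\le Cd^{1/2},\qquad \|w\|_\infty\le C|\log d|^{-1/15}, \tag{1.5}
$$

$$
\frac1{r^2}\int_{\Omega\cap B(x,r)}|w|\le C(\log r)^{-1/15}\qquad(x\in\Omega,\ r\ge2). \tag{1.6}
$$

**Remark 1.1.** The value $M=1$ is allowed. No symmetry, moment or cancellation condition is imposed on the data. We do not prove uniqueness or an algebraic rate in (1.2), and we do not treat no-slip walls.

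In the plane, a bounded Dirichlet integral does not determine the limit of a function at infinity. For incompressible fluids this difficulty goes back to Leray [14]. Finn and Smith [8] overcame it at small Reynolds number by perturbing the Oseen system. Guillod, Korobkov and Ren [12] compared the mean velocities on distant circles, developing ideas of Gilbarg and Weinberger [11]. In this way they solved the whole-plane problem when the stream is fast relative to the force.

For compressible fluids, the closest results known to us are those of Galdi, Novotný and Padula [10] and of Dutto and Novotný [7]. They construct plane flows past a no-slip obstacle for small data, and the velocity at infinity must be small as well. Flows near a uniform stream in bounded channels with inflow were obtained by Piasecki [19] and by Piasecki and Pokorný [20]. There the question of the limit at infinity does not arise. The inviscid transonic problem was studied by Morawetz [16, 17] and by Chen, Slemrod and Wang [2]. For the model viscous transonic equation, see Diesperov and Lomakin [6]. We know of no earlier existence theorem for (1.1)–(1.2) in these domains at sonic speed, nor of one with a smallness threshold that is uniform across $M=1$.

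A formal computation, not used below, shows why linearization is inadequate at $M=1$. The far field is modelled by $\phi_{22}+\phi_{111}=\phi_1\phi_{11}$. A point source in the linear equation gives $\phi_1\sim|x_1|^{-1/2}$. The quadratic term is then of order $|x_1|^{-2}$, whereas the linear terms are of order $|x_1|^{-5/2}$.

Our argument does not linearize the far field. We add damping and artificial mass diffusion, and derive gradient bounds independent of the regularization, as Shibata and Tanaka [22] and Chen and Zhao [3] do in $\mathbb R^3$. In two dimensions these bounds leave the size of $w$ uncontrolled. We show that on a ball of large radius $R$ the flow is a potential flow, up to errors that decay like a power of $R$. We then prove that such a flow stays close to its values on a suitable circle, whatever the type of the equation. Subsonic states are controlled by a Jacobian identity and supersonic states by one-sided entropies. Near the sonic line the two are combined in an anisotropic level-set estimate. The resulting errors are summable along radii $r_{j+1}=r_j^{319/318}$, which gives (1.6).

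Several ingredients are classical. One-sided entropies come from the theory of $2\times2$ conservation laws [13, 21], and hodograph entropies were used for transonic flow in [17, 2]. The commutator estimate is of the kind in [4], and the level-set lemma is a variant of Trudinger's inequality [23]. The use of the vorticity and the effective viscous flux follows [15, 18]. The aim of comparing mean values at distant scales is shared with [12].

Section 2 treats approximate potential flows. Section 3 applies the result to (1.1).

## 2. Approximate potential flows

### 2.1 Level sets and entropies

In Sections 2.1 and 2.2 we fix $A\ge1$, and all constants depend only on $A$. The parameter $N$ is large in terms of $A$, and $\tau=e^{-N}$. We let $\mathcal O\subset[-A,A]^2$ be a smooth domain with coordinates $(X,Y)$.

**Lemma 2.1.** *Let $\varphi\in C(\overline{\mathcal O})$, let $0\le f\in L^2(\mathcal O)$, and let $\chi:\mathcal O\to(0,1]$ be measurable. Suppose that*

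$$
\|\chi(\varphi-k)^+\|_2\le\int_{\{\varphi>k\}}\chi f+N\tau\qquad\text{for all }k\ge0 .
$$

*Then $\int_{\{\varphi>k_*\}}\chi^2\le\tau$, where $k_*=C(N^{1/2}\|f\|_2+N\tau^{1/2})$.*

**Proof.** Put $\nu(E)=\int_E\chi^2$ and $m_j=4A^22^{-j}$. Let $k_j$ be the least $k\ge0$ with $\nu\{\varphi>k\}\le m_j$, and let $E_j=\{\varphi>k_j\}$. Then $k_0=0$. If $k_{j+1}>k_j$, then $\nu\{\varphi\ge k_{j+1}\}\ge m_{j+1}$. Hence in all cases

$$
(k_{j+1}-k_j)\,m_{j+1}^{1/2}\le\int_{E_j}\chi f+N\tau .
$$

Let $J\lesssim N$ be the first index with $m_J\le\tau$. Summation gives

$$
k_J\lesssim\|f\|_2\Big\|\sum_{j<J}m_j^{-1/2}\chi1_{E_j}\Big\|_2+N\tau^{1/2}.
$$

The square of the last norm is at most $\sum_{i,j<J}2^{-|i-j|/2}\lesssim N$. ∎

We shall use one special case twice. If $\varphi$ is Lipschitz and vanishes on $\partial\mathcal O$, the Sobolev inequality gives $\|(\varphi-k)^+\|_2\le\int_{\{\varphi>k\}}|\nabla\varphi|$. Therefore

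$$
\big|\{\varphi>C(N^{1/2}\|\nabla\varphi\|_2+N\tau^{1/2})\}\big|\le\tau. \tag{2.1}
$$

Next let $K$ be smooth on $[\sigma_0,\sigma_1]$, where $-A\le\sigma_0<0$ and $A^{-1}\le\sigma_1\le A$. Assume that

$$
A^{-1}\le K(\sigma)/\sigma\le A\quad(\sigma\ne0),\qquad K'\ge0\ \text{ on }[0,\sigma_1]. \tag{2.2}
$$

Define

$$
c=\sqrt{K+\tau}\ \text{ on }[0,\sigma_1],\qquad \Gamma(\sigma)=\int_0^{\sigma^+}c,\qquad r_\pm=\theta\pm\Gamma(\sigma).
$$

An *entropy pair* is a smooth solution on $[0,\sigma_1]\times\mathbb R$ of the strictly hyperbolic linear system

$$
\eta_\sigma=\zeta_\theta,\qquad \zeta_\sigma=c^2\eta_\theta. \tag{2.3}
$$

We extend it to $\sigma<0$ independently of $\sigma$. For $0<\iota\le1$, fix a smooth convex function $\psi$ with

$$
(y-\iota)^+\le\psi(y)\le y^+,\qquad 0\le\psi'\le1,\qquad \psi''\lesssim\iota^{-1}.
$$

**Lemma 2.2.** *Let $k\in\mathbb R$.*

*(i) The pair with data $(\psi(\theta-k),0)$ at $\sigma=0$ vanishes where $r_+\le k$. It satisfies*

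$$
|\eta_\theta|+|\zeta_\theta|\lesssim1,\qquad \eta\ge\psi(\theta-k),\qquad \eta\gtrsim N^{-1/2}\psi(r_+-k-N^{-1}).
$$

*(ii) The pair with data $(0,\psi(k-\Gamma(\sigma_1)-\theta))$ at $\sigma=\sigma_1$ vanishes where $r_+\ge k$. It satisfies*

$$
|\zeta_\theta|\le1,\qquad|\eta_\theta|\lesssim\iota^{-1},\qquad \zeta\gtrsim(\sigma^+)^{1/2}\psi(k-r_+),
$$

*and $\zeta$ is nonincreasing in $\sigma$.*

**Proof.** The support properties follow from finite speed of propagation. Note that constant pairs solve (2.3), and so do the $\theta$-derivatives of any solution.

(i) The functions $p_\pm=c\eta\pm\zeta$ satisfy

$$
(\partial_\sigma\mp c\,\partial_\theta)p_\pm=\frac{c'}{2c}(p_++p_-),\qquad c'\ge0 .
$$

By Picard iteration along characteristics, data $(\phi,0)$ with $\phi\ge0$ give $p_\pm\ge0$, that is, $|\zeta|\le c\eta$. Moreover, $p_+$ is then nondecreasing in $\sigma$ along the curves $r_+=\mathrm{const}$.

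Apply this with $\phi=\psi,\ \psi',\ 1-\psi'$ and $\psi''$. We obtain $0\le\eta_\theta\le1$, $|\zeta_\theta|\le c$ and $\eta_{\theta\theta}\ge0$. By (2.3), $\zeta\ge0$ and $\zeta_\theta\ge0$. Thus $\eta_\sigma\ge0$, and so $\eta\ge\psi(\theta-k)$.

Since $\Gamma(1/N)\le1/N$, this also proves the last bound for $\sigma\le1/N$. For $\sigma\ge1/N$, follow the characteristic back to $\sigma=1/N$:

$$
2c\eta\ge p_+\ge c(1/N)\,\psi\big(r_+-\Gamma(1/N)-k\big).
$$

Since $c(1/N)\gtrsim N^{-1/2}$, the last bound follows.

(ii) The functions $\tilde p_\pm=\zeta/c\pm\eta$ satisfy

$$
(\partial_\sigma\mp c\,\partial_\theta)\tilde p_\pm=-\frac{c'}{2c}(\tilde p_++\tilde p_-).
$$

Solving backwards from data $(0,\phi)$ with $\phi\ge0$, we get $\tilde p_\pm\ge0$ and $\tilde p_+\ge\phi(r_+-\Gamma(\sigma_1))/c(\sigma_1)$. Since $2\zeta=c(\tilde p_++\tilde p_-)$, the lower bound for $\zeta$ follows.

Applying this positivity to the derivatives, and comparing with constants, gives $-1\le\zeta_\theta\le0$ and $0\le\zeta_{\theta\theta}\lesssim\iota^{-1}$. Hence $\eta_\theta=-\int_\sigma^{\sigma_1}\zeta_{\theta\theta}$ lies in $[-C\iota^{-1},0]$, and $\zeta_\sigma=c^2\eta_\theta\le0$. ∎

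### 2.2 Stability for the Chaplygin system

**Proposition 2.1.** *Assume (2.2). Let $V=(\sigma,\theta)$ be a smooth map from $\overline{\mathcal O}$ into the strip $[\sigma_0,\sigma_1]\times\mathbb R$, and write*

$$
\sigma_Y-\theta_X=e_1,\qquad \theta_Y-K(\sigma)\sigma_X=e_2,\qquad e=(e_1,e_2). \tag{2.4}
$$

*Suppose that, for some point $\bar V=(\bar\sigma,\bar\theta)$ of the strip,*

$$
\|\nabla V\|_2\le A,\qquad\|e\|_2\le AN^{-1},\qquad\|e\|_1\le Ae^{-N},\qquad |V-\bar V|\le AN^{-1/2}\ \text{ on }\partial\mathcal O .
$$

*Then $|V-\bar V|\le CN^{-1/15}$ outside a set of measure at most $Ce^{-N/3}$.*

**Proof.** Call a set *negligible* if its measure is $O(e^{-N/3})$. Put

$$
t=AN^{-1/2},\qquad a=N^{-1/7},\qquad\alpha=N^{-2/5},\qquad \chi=\exp(-\sigma^+/\alpha).
$$

Let $\mathbb D$ be the set of points of the strip within distance $t$ of $\bar V$, and let $\mathcal O_-=\{\sigma<0,\ V\notin\mathbb D\}$. We write $\bar r_\pm=r_\pm(\bar V)$. The reflection $(Y,\theta)\mapsto(-Y,-\theta)$ preserves the hypotheses and exchanges $r_+$ with $-r_-$. The proof has five steps.

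**Step 1. The Jacobian identity.** The convex set $\mathbb D$ contains $V(\partial\mathcal O)$, so the degree of $V$ vanishes outside $\mathbb D$. The formula $\int_{\mathcal O}\beta(V)\det\nabla V=\int\beta(y)\deg(V,\mathcal O,y)\,dy$ (see [9]) and (2.4) give

$$
\int_{\mathcal O}\beta(V)\big(K\sigma_X^2-\theta_X^2+e_2\sigma_X-e_1\theta_X\big)=0
$$

for every bounded Borel function $\beta$ vanishing on $\mathbb D$. We make three choices of $\beta$.

- With $\beta(V)=1_{\mathcal O_-}$ we get $\int_{\mathcal O_-}\theta_X^2\lesssim N^{-1}$.
- With $\beta(V)=|K|1_{\mathcal O_-}$, Young's inequality gives $\int_{\mathcal O_-}(K^2\sigma_X^2+|K|\theta_X^2)\lesssim N^{-2}$.
- With $\beta(V)=\chi^21_{\{V\notin\mathbb D\}}$, the bound $\chi^2K\le C\alpha$ gives $\int_{\{V\notin\mathbb D\}}\chi^2\theta_X^2\lesssim\alpha$.

Using (2.4) once more, we obtain

$$
\begin{gathered}
\|\theta_Y\|_{L^2(\mathcal O_-)}+\|\sigma\nabla V\|_{L^2(\mathcal O_-)}\lesssim N^{-1},\\
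\|\theta_X\|_{L^2(\mathcal O_-)}\lesssim N^{-1/2},\qquad\|\chi\theta_X\|_{L^2(\{V\notin\mathbb D\})}\lesssim\alpha^{1/2}.
\end{gathered}\tag{2.5}
$$

**Step 2. The entropy inequality.** Let $(\eta,\zeta)$ be an entropy pair that vanishes on $\mathbb D$. Extended by zero outside $\mathcal O$, the functions $\eta(V)$ and $\zeta(V)$ are Lipschitz. By (2.3) and (2.4), almost everywhere in $\mathcal O$,

$$
\partial_Y\eta(V)-\partial_X\zeta(V)=1_{\{\sigma\ge0\}}\big[\zeta_\theta e_1+\eta_\theta(e_2-\tau\sigma_X)\big]+1_{\mathcal O_-}\big[\eta_\theta\theta_Y-\zeta_\theta\theta_X\big].
$$

Integration over half-planes yields

$$
\sup_Y\Big|\int\eta\,dX\Big|+\sup_X\Big|\int\zeta\,dY\Big|\lesssim\int_{\mathcal O_-}\big(|\eta_\theta\theta_Y|+|\zeta_\theta\theta_X|\big)+\tau\sup(|\eta_\theta|+|\zeta_\theta|). \tag{2.6}
$$

**Step 3. One-sided bounds for $r_\pm$.** Let $k_0=\max_{\mathbb D}r_+$, so that $k_0\le\bar r_++Ct$. For $k\ge k_0$, put

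$$
Q(k)=\int_{\mathcal O_-\cap\{\theta>k\}}|\theta_Y|+\tau .
$$

Insert the pair of Lemma 2.2(i) into (2.6). On $\mathcal O_-$ it has $\zeta_\theta=0$ and $0\le\eta_\theta\le1_{\{\theta>k\}}$. Letting $\iota\to0$, we find

$$
\sup_Y\int(\theta-k)^+dX\lesssim Q(k),\qquad\int_{\mathcal O}(r_+-k-N^{-1})^+\lesssim N^{1/2}Q(k). \tag{2.7}
$$

Let $I=\|\chi(\theta-k)^+\|_2$. The function $(\theta-k)^+$ vanishes where $V\in\mathbb D$, and $|\chi_X|\le\chi|\sigma_X|/\alpha$. Therefore

$$
\begin{aligned}
I^2&\le\Big(\sup_Y\int(\theta-k)^+dX\Big)\int_{\mathcal O}\big|\partial_X\big(\chi^2(\theta-k)^+\big)\big|\\
&\lesssim Q(k)\Big(\int_{\{\theta>k\}}\chi^2|\theta_X|+\alpha^{-1}I\Big).
\end{aligned}
$$

It follows that $I\lesssim\alpha^{-1}Q(k)+\alpha\int_{\{\theta>k\}}\chi^2|\theta_X|$. Since $\chi=1$ on $\mathcal O_-$, Lemma 2.1 applies to $\varphi=\theta-k_0$ with

$$
f=C\alpha^{-1}|\theta_Y|1_{\mathcal O_-}+C\alpha\chi|\theta_X|1_{\{V\notin\mathbb D\}} .
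$$

By (2.5), $\|f\|_2\lesssim(\alpha N)^{-1}+\alpha^{3/2}\lesssim N^{-3/5}$. So for $k_1=k_0+CN^{-1/10}$ the set $\mathcal O_-\cap\{\theta>k_1\}$ has measure at most $\tau$. Hence $Q(k_1)\lesssim\tau^{1/2}$.

The second estimate in (2.7) now gives $|\{r_+>k_1+2/N\}|\lesssim N^{3/2}\tau^{1/2}$. Together with the reflection, this proves that outside a negligible set

$$
r_+\le\bar r_++CN^{-1/10},\qquad r_-\ge\bar r_--CN^{-1/10}. \tag{2.8}
$$

**Step 4. The case $\bar\sigma\le3a$.** Suppose first that $\bar\sigma\le-3a$, and take $\varphi=\min\{(|V-\bar V|-t)^+,a\}$. Its gradient vanishes almost everywhere outside $\mathcal O_-\cap\{\sigma\le-a\}$. Thus $\|\nabla\varphi\|_2\lesssim(aN)^{-1}$ by (2.5). Since $a^{-1}N^{-1/2}=o(a)$, estimate (2.1) gives $\varphi<a$ outside a negligible set. There $|V-\bar V|\le t+a$.

Suppose next that $|\bar\sigma|\le3a$. The same argument with $\varphi=(-\sigma-4a)^+$ gives $\sigma\ge-5a$ outside a negligible set. Also $\Gamma(\bar\sigma)\lesssim a^{3/2}$, so (2.8) implies

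$$
|\theta-\bar\theta|+\Gamma(\sigma)\lesssim N^{-1/10}.
$$

Since $\Gamma(\sigma)\gtrsim(\sigma^+)^{3/2}$, the assertion follows.

**Step 5. The case $\bar\sigma\ge3a$.** Now $\mathcal O_-=\{\sigma<0\}$. Denote its measure by $m$. Use the pair of Lemma 2.2(ii) with $k=\min_{\mathbb D}r_+\ge\bar r_+-Ct$ and $\iota=N^{-1/2}$. From (2.5) and (2.6),

$$
\sup_X\int\zeta\,dY\lesssim E:=N^{-1/2}m^{1/2}+N^{1/2}\tau. \tag{2.9}
$$

Where $\sigma\le2a$ and $\theta\le\bar\theta$, the monotonicity of $\zeta$ gives

$$
\zeta(\sigma,\theta)\ge\zeta(2a,\theta)\gtrsim a^{1/2}\big(\Gamma(\bar\sigma)-\Gamma(2a)-CN^{-1/2}\big)\gtrsim a^2 .
$$

The reflection handles $\theta\ge\bar\theta$. Hence every line $X=\mathrm{const}$ meets $\{\sigma\le2a\}$ in a set of length at most $Ca^{-2}E$.

The function $(2a-\sigma)^+$ vanishes on $\partial\mathcal O$. Applying the one-dimensional Poincaré inequality to it on each such line, we get

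$$
a^2m\le\|(2a-\sigma)^+\|_2^2\lesssim(a^{-2}E)^2\|\sigma_Y\|_2^2 .
$$

Thus $m\lesssim a^{-6}E^2\lesssim N^{-1/7}m+N^2\tau^2$. For large $N$ this gives $m\lesssim N^2\tau^2$, and then $E\lesssim N^{1/2}\tau$. In particular, $\{\sigma\le2a\}$ is negligible.

On its complement, $\zeta\gtrsim a^{1/2}(k-\iota-r_+)^+$. So (2.9) gives $r_+\ge\bar r_+-CN^{-1/2}$ outside a negligible set. By reflection, $r_-\le\bar r_-+CN^{-1/2}$ outside a negligible set. Combining these bounds with (2.8), we have

$$
|\theta-\bar\theta|+|\Gamma(\sigma)-\Gamma(\bar\sigma)|\lesssim N^{-1/10}.
$$

Finally, $|\Gamma(\sigma)-\Gamma(\bar\sigma)|\gtrsim|\sigma-\bar\sigma|^{3/2}$ for $\sigma\ge0$. Proposition 2.1 is proved. ∎

### 2.3 Flows that are potential in a weak sense

From now on $M\in[M_0,M_1]$, and constants may depend on the parameters listed in Theorem 1.1. For speeds $0<q<(U^2+2c_p)^{1/2}$, define

$$
\hat T(q)=1+\frac{U^2-q^2}{2c_p},\qquad\hat\rho=\hat T^{c_v},\qquad \hat M^2=\frac{q^2}{\gamma\hat T},\qquad \mathbf m(v)=\hat\rho(|v|)v .
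$$

Then $(q\hat\rho)'=\hat\rho(1-\hat M^2)$. Let $q_*$ be the speed at which $\hat M=1$, and put

$$
\sigma(q)=\int_{q_*}^q\frac{\hat\rho(q')}{q'}\,dq',\qquad K(\sigma(q))=\frac{\hat M^2-1}{\hat\rho^2}.
$$

We have $(\hat M^2)'>0$ and $\hat\rho'<0$. Hence (2.2) holds, uniformly in $M$, on a compact range of speeds containing neighbourhoods of $q_*$ and $U$. Below, $\delta>0$ is a small constant depending only on the parameters of Theorem 1.1.

**Proposition 2.2.** *Let $u\in H^1(B_1)$ satisfy $|u-u_\infty|\le2\delta$ and $\|\nabla u\|_2\le A$. Suppose that*

$$
\operatorname{curl}u=\operatorname{div}f_1+f_2,\qquad\operatorname{div}\mathbf m(u)=\operatorname{div}f_3+f_4,\qquad\sum_i\|f_i\|_{L^1(B_1)}\le Ae^{-8N}.
$$

*If $N\ge N_0(A)$, there is a constant vector $\bar v$ such that*

$$
\langle|u-\bar v|\rangle_{B_r}\le C(A)N^{-1/15}\qquad\text{for }e^{-N/10}\le r\le e^{-N/20}.
$$

**Proof.** **Step 1. Choice of a mollification scale.** Cut off $u-\langle u\rangle_{B_1}$ outside $B_{3/4}$. This extends $u|_{B_{3/4}}$ to $\mathbb R^2$, with $|u-u_\infty|\le2\delta$ and $\|\nabla u\|_2\lesssim1$. Set

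$$
b(\ell)=\ell^{-3}\int_{|y|\le2\ell}\|u(\cdot+y)-u\|_4^2\,dy .
$$

The embedding $\dot H^{1/2}\subset L^4$ gives

$$
b(\ell)\lesssim\int\min\{\ell|\xi|,(\ell|\xi|)^{-1}\}\,|\widehat{\nabla u}|^2\,d\xi .
$$

So the sum of $b(\ell)$ over dyadic $\ell$ is bounded. We may therefore choose $\ell\in[e^{-2N},e^{-N}]$ with $b(\ell)\lesssim N^{-1}$.

Let $j_\ell$ be a standard mollifier, and put $v=j_\ell*u$ and $Z=j_\ell*\mathbf m(u)-\mathbf m(v)$. Write

$$
\mathcal T(x,y)=\mathbf m(u(y))-\mathbf m(v(x))-D\mathbf m(v(x))\big(u(y)-v(x)\big).
$$

Then $Z(x)=\int j_\ell(x-y)\mathcal T\,dy$ and $\nabla Z(x)=\int\nabla j_\ell(x-y)\,\mathcal T\,dy$. By Taylor's formula and Jensen's inequality,

$$
|Z|+\ell|\nabla Z|\lesssim\Theta(x):=\ell^{-4}\iint_{|y|,|y'|\le\ell}|u(x+y)-u(x+y')|^2\,dy\,dy' .
$$

The inequalities of Minkowski and Cauchy–Schwarz give $\|\Theta\|_1\lesssim\ell^2$, $\|\Theta\|_2\lesssim\ell\, b(\ell)$ and $\|\Theta\|_\infty\lesssim b(\ell)$. Consequently

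$$
\|\nabla Z\|_1+\|Z\|_2\lesssim\ell,\qquad\|\nabla Z\|_2+\|Z\|_\infty\lesssim N^{-1}. \tag{2.10}
$$

On $B_{1/2}$ the hypothesis also gives

$$
|\operatorname{curl}v|+|\operatorname{div}(\mathbf m(v)+Z)|\lesssim\ell^{-3}e^{-8N}\le\ell. \tag{2.11}
$$

**Step 2. Potential and stream function as coordinates.** On $B_{1/2}$ define

$$
X(x)=\int_0^1v(sx)\cdot x\,ds,\qquad Y(x)=\int_0^1(\mathbf m(v)+Z)^\perp(sx)\cdot x\,ds .
$$

By (2.11), $\nabla X=v+O(\ell)$ and $\nabla Y=\mathbf m(v)^\perp+Z^\perp+O(\ell)$. The Jacobian matrix of $(X,Y)$ is thus $UI+O(\delta+N^{-1})$. For small $\delta$, this map is a uniformly bi-Lipschitz diffeomorphism of $B_{1/2}$ onto its image.

Write $v=q\mathbf e$ with $\mathbf e=(\cos\theta,\sin\theta)$, and let $V=(\sigma(q),\theta)$. We have

$$
\operatorname{curl}v=q\,\mathbf e\cdot\nabla\theta-\mathbf e^\perp\cdot\nabla q,\qquad\operatorname{div}\mathbf m(v)=(q\hat\rho)'\,\mathbf e\cdot\nabla q+q\hat\rho\,\mathbf e^\perp\cdot\nabla\theta .
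$$

Up to errors $O(|Z|+\ell)$ in the coefficients, $\mathbf e\cdot\nabla=q\,\partial_X$ and $\mathbf e^\perp\cdot\nabla=q\hat\rho\,\partial_Y$. Up to the corresponding errors, the two expressions above equal

$$
q^2(\theta_X-\sigma_Y)\qquad\text{and}\qquad q^2\hat\rho^2(\theta_Y-K\sigma_X).
$$

Hence (2.4) holds with $|e|\lesssim\ell+|\nabla Z|+(|Z|+\ell)|\nabla v|$. By (2.10), $\|e\|_1\lesssim e^{-N}$ and $\|e\|_2\lesssim N^{-1}$.

**Step 3. Choice of a circle.** Since

$$
\int_{e^{-N/20}}^{1/4}\big(\operatorname{osc}_{\partial B_r}v\big)^2\,\frac{dr}r\lesssim\|\nabla v\|_2^2,
$$

there is $r_*\in[e^{-N/20},1/4]$ with $\operatorname{osc}_{\partial B_{r_*}}v\lesssim N^{-1/2}$. Let $\bar v$ be a value of $v$ on this circle. Apply Proposition 2.1 on the image of $B_{r_*}$. It gives $|v-\bar v|\lesssim N^{-1/15}$ in $B_{r_*}$, outside a set of measure $O(e^{-N/3})$.

Since $\|u-v\|_2\lesssim\ell$, we obtain for $r$ in the stated range

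$$
\langle|u-\bar v|\rangle_{B_r}\lesssim N^{-1/15}+r^{-2}e^{-N/3}+r^{-1}\ell\lesssim N^{-1/15}.\qquad∎
$$

## 3. Stationary problem

### 3.1 Approximate problem and gradient estimates

Let $L\ge\max\{32,2d^{-1/2}\}$ and $L^{-1}\le\varepsilon\le1$. In case (I), let $\Omega_L$ be the torus $\mathbb T_L=\mathbb R^2/(L\mathbb Z)^2$. In case (II), let

$$
\Omega_L=\{x_1\in\mathbb R/L\mathbb Z,\ h(x_1)<x_2<L/2\}.
$$

Multiply $G,F,H$ by a standard cut-off that equals one on $B_{L/8}$ and is supported in $B_{L/4}$, and regard them as functions on $\Omega_L$. Their norms remain $O(d)$. We consider

$$
\mathcal E(W)+\varepsilon w=\operatorname{div}J+(0,0,S:\nabla u)+g(W),\qquad J=(\varepsilon\nabla\rho,\ S,\ \kappa\nabla T). \tag{3.1}
$$

In case (II) we impose (1.3) and $\partial_{\mathbf n}\rho=0$ on both walls. A solution $W\in W^{2,4}(\Omega_L)$ is called *admissible* if

$$
\|w\|_\infty+\|\nabla(u,T)\|_\infty\le\delta .
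$$

We first fix $\delta$ small and then take $d$ small. Constants do not depend on $\varepsilon$ or $L$.

We use the standard interior and boundary $L^p$ estimates [1] for the Laplacian, the div–curl system and the Lamé system. They are applied on balls of unit size and then summed, so they are uniform in $L$.

**Lemma 3.1.** *Every admissible solution satisfies*

$$
\|\nabla w\|_{L^2\cap L^4}+\|\nabla^2(u,T)\|_{L^2\cap L^4}+\varepsilon^{1/2}\|w\|_2\lesssim d^{1/2}. \tag{3.2}
$$

**Proof.** **Step 1. The energy estimate.** Put

$$
\begin{aligned}
\Phi&=\tfrac12|u-u_\infty|^2+c_v(T-1-\log T)+\log\rho+\rho^{-1}-1,\\
\Lambda&=(\Phi+1-\rho^{-1},\ u-u_\infty,\ 1-T^{-1}).
\end{aligned}
$$

Then $\Lambda=w+O(|w|^2)$, and direct differentiation gives

$$
\Lambda\cdot\mathcal E(W)=\operatorname{div}\big[\rho u\Phi+(P-1)(u-u_\infty)\big].
$$

Multiply (3.1) by $\Lambda$ and integrate. By (1.3), the only boundary terms are the integrals of $(P-1)Un_1$ and $Un_1\,\mathbf n\cdot S\mathbf n$. Both are $O(d)$, because $n_1=O(|h'|)$. Another integration by parts gives

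$$
\int S:\nabla u=\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\operatorname{div}u\|_2^2-\mu\int_{\partial\Omega_L}u\cdot(u\cdot\nabla)\mathbf n ,
$$

and the last term is also $O(d)$. The heat conduction term is $\kappa\int T^{-2}|\nabla T|^2$. The heating term $(1-T^{-1})S:\nabla u$ and the cross terms from $\varepsilon\nabla\rho$ carry a factor $O(\delta)$ and are absorbed. The sources contribute $O(d)$. Thus

$$
\|\nabla(u,T)\|_2^2+\varepsilon\|w\|_{H^1}^2\lesssim d. \tag{3.3}
$$

**Step 2. Vorticity and effective flux.** For $p\in\{2,4\}$, put

$$
I_p=\|\nabla(u,T)\|_p+\varepsilon\|w\|_p+d .
$$

Let $\omega=\operatorname{curl}u$, $\mu_*=2\mu+\lambda$ and $\Pi=P-\mu_*\operatorname{div}u$. The momentum equation reads

$$
\nabla\Pi=\mu\nabla^\perp\omega-f,\qquad f=\rho u\cdot\nabla u+\varepsilon(u-u_\infty)-g_u .
$$

Hence $\mu\Delta\omega=\operatorname{curl}f$. By (1.3), $\omega=\pm2u\cdot\partial_{\mathbf t}\mathbf n$ on the walls. This boundary value has an extension of size $O(d)$ in $W^{1,p}$. The Dirichlet estimate therefore gives

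$$
\|\nabla\omega\|_p+\|\nabla\Pi\|_p\lesssim I_p. \tag{3.4}
$$

**Step 3. The density.** By the first equation of (3.1), $\rho\in W^{3,4}$. Its gradient $z=\nabla\rho$ satisfies

$$
-\varepsilon\Delta z+\varepsilon z+u\cdot\nabla z+\frac{\rho T}{\mu_*}z=\nabla G-\frac\rho{\mu_*}(\rho\nabla T-\nabla\Pi)+O(|\nabla u||z|).
$$

Test this with $|z|^{p-2}z$. On the walls $z\cdot\mathbf n=0$, so

$$
z\cdot\partial_{\mathbf n}z=-z\cdot(z\cdot\nabla)\mathbf n=O(d)|z|^2 .
$$

The trace inequality absorbs this boundary term into $\varepsilon\int(|z|^p+|z|^{p-2}|\nabla z|^2)$. The terms containing $u$ are $O(\delta)\|z\|_p^p$ after an integration by parts. Using (3.4), we get $\|\nabla\rho\|_p\lesssim I_p$. It follows that $\|\nabla\operatorname{div}u\|_p\lesssim I_p$.

**Step 4. Second derivatives.** Apply the div–curl estimate to $u$ and the Neumann estimate to $T$. On each ball we first subtract a constant and use Poincaré's inequality. Near a wall we subtract a horizontal vector from $u$, which produces boundary data of size $O(d)$ on the bump only. The result is

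$$
\|\nabla\rho\|_p+\|\nabla^2(u,T)\|_p\lesssim I_p .
$$

By (3.3), $I_2\lesssim d^{1/2}$. The embedding $H^1\subset L^4$, together with (3.3) and the case $p=2$, then gives $I_4\lesssim d^{1/2}$. This proves (3.2). ∎

### 3.2 The $L^\infty$ estimate

**Lemma 3.2.** *Every admissible solution satisfies (1.6) on $\Omega_L$ for $2\le r\le L/2$, and $\|w\|_\infty\lesssim|\log d|^{-1/15}$.*

**Proof.** **Step 1. Reduction to the torus.** In case (II), take $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=1$. On the strip $0\le x_2\le L/2$, consider the function $W(x_1,x_2+h(x_1)\chi_0(x_2))$, and replace its component $u_2$ by $u_2-h'(x_1)\chi_0(x_2)u_1$. This component now vanishes on both walls. Extend it oddly in $x_2$, and extend $\rho,u_1,T$ evenly.

We obtain a Lipschitz function on $\mathbb T_L$, which we again call $W$. Outside $[-1,1]^2$ it solves (3.1) with reflected sources, by the boundary conditions. Multiply $J$ by a fixed cut-off that vanishes near this square and equals one outside a larger square. By Lemma 3.1, in both cases (I) and (II) we then have on $\mathbb T_L$

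$$
\mathcal E(W)=\operatorname{div}J+\mathcal R-\varepsilon w,\qquad\|J\|_2+\|\mathcal R\|_1\lesssim1, \tag{3.5}
$$

$$
|w|\le2\delta,\qquad\|\nabla w\|_{L^2\cap L^4}+\varepsilon^{1/2}\|w\|_2\lesssim d^{1/2}. \tag{3.6}
$$

It suffices to prove the lemma for this function.

**Step 2. Bernoulli function and entropy.** Let

$$
\mathcal B=\tfrac12|u|^2+c_pT,\qquad s=c_v\log T-\log\rho,\qquad \beta=(\mathcal B-\mathcal B(W_\infty),\ s).
$$

One checks that

$$
\rho u\cdot\nabla\mathcal B=u\cdot\mathcal E_u+\mathcal E_T-T\mathcal E_\rho,\qquad\rho u\cdot\nabla s=T^{-1}\mathcal E_T-\mathcal E_\rho .
$$

Hence $\operatorname{div}(\frac12\rho u|\beta|^2)=\Xi(W)\cdot\mathcal E(W)$, where $\Xi$ is smooth and $|\Xi|\lesssim|\beta|\lesssim|w|$. By (3.5) and (3.6),

$$
\big\|\operatorname{div}\big(\tfrac12\rho u|\beta|^2-\Xi\cdot J\big)\big\|_1\lesssim\|\nabla w\|_2\|J\|_2+\|\mathcal R\|_1+\varepsilon\|w\|_2^2\lesssim1 .
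$$

Thus the flux of this field through the circle $\{x_1=\mathrm{const}\}$ has total variation $O(1)$ as a function of $x_1$. Its mean value is at most

$$
CL^{-1}\big(\|w\|_2^2+\|w\|_2\|J\|_2\big)\lesssim(\varepsilon L)^{-1}\le1 .
$$

So the flux is bounded. Since $\rho u_1\gtrsim1$, we get $\int|\beta|^2dx_2\lesssim1+\int|J|^2dx_2$ for almost every $x_1$. For every ball $B_R$ with $1\le R\le L/2$, it follows that

$$
\int_{B_R}|\beta|^2\lesssim R. \tag{3.7}
$$

**Step 3. The flow is almost potential.** The density and the temperature are smooth functions of $|u|$ and $\beta$. Therefore

$$
|\rho-\hat\rho(|u|)|\lesssim|\beta|,\qquad|w|\lesssim|u-u_\infty|+|\beta|. \tag{3.8}
$$

Crocco's identity gives

$$
|u|^2\operatorname{curl}u=u^\perp\cdot\big(\rho^{-1}\mathcal E_u-\nabla\mathcal B+T\nabla s\big),
$$

and we also have $\operatorname{div}\mathbf m(u)=\mathcal E_\rho+\operatorname{div}[(\hat\rho-\rho)u]$. Insert (3.5) into these two identities, and move the derivatives off $J$ and $\beta$. Both $\operatorname{curl}u$ and $\operatorname{div}\mathbf m(u)$ then take the form $\operatorname{div}f+f'$, with

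$$
|f|\lesssim|\beta|+|J|,\qquad|f'|\lesssim(|\beta|+|J|)|\nabla w|+|\mathcal R|+\varepsilon|w| .
$$

If $1\le R\le\min\{\varepsilon^{-1},L/2\}$, then (3.5)–(3.7) yield

$$
\|f\|_{L^1(B_R)}\lesssim R^{3/2},\qquad\|f'\|_{L^1(B_R)}\lesssim R^{1/2}.
$$

After rescaling $B_R$ to the unit ball, both errors are $O(R^{-1/2})$ in $L^1$, and the Dirichlet integral is unchanged. So Proposition 2.2 applies, for large $R$, with $R=e^{16N}$ and a fixed $A$.

**Step 4. Iteration over scales.** Fix $x$ and put $\mathcal A(r)=\langle|u-u_\infty|\rangle_{B(x,r)}$. If $\varepsilon^{-3/4}\le r\le L/2$, the damping alone gives

$$
\mathcal A(r)\lesssim r^{-1}\|w\|_2\lesssim r^{-1}\varepsilon^{-1/2}\le r^{-1/3}. \tag{3.9}
$$

Now let $r_0\le r<\varepsilon^{-3/4}$, where $r_0$ is a large constant. Take $R=r^{160/159}=e^{16N}$. Then $R\le\varepsilon^{-4/5}\le L/2$, and

$$
Re^{-N/10}=r,\qquad Re^{-N/20}=r^{319/318}.
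$$

Proposition 2.2 provides one vector $\bar v$ for both of these radii. By the triangle inequality,

$$
\mathcal A(r)\le\mathcal A(r^{319/318})+C(\log r)^{-1/15}.
$$

Iterate until the radius first reaches $\varepsilon^{-3/4}$, and then use (3.9). The errors form a geometric series, so $\mathcal A(r)\lesssim(\log r)^{-1/15}$. For $2\le r\le r_0$ this bound is trivial. With (3.7) and (3.8), we obtain

$$
\langle|w|\rangle_{B(x,r)}\lesssim(\log r)^{-1/15}\qquad(2\le r\le L/2).
$$

Finally, Morrey's inequality gives

$$
|w(x)|\lesssim\langle|w|\rangle_{B(x,r)}+r^{1/2}\|\nabla w\|_{L^4(B(x,r))}. \tag{3.10}
$$

The choice $r=d^{-1/2}$ and (3.6) yield the $L^\infty$ bound. Lemma 3.2 is proved. ∎

### 3.3 Proof of Theorem 1.1

**Step 1. Solution of the approximate problem.** Fix $L$, and let $\mathcal L_\varepsilon W=\varepsilon W-\operatorname{div}J$, with the boundary conditions of (3.1). By Korn's inequality, the Lax–Milgram lemma and elliptic regularity, $\mathcal L_\varepsilon$ is an isomorphism onto $L^4(\Omega_L)$ from the $W^{2,4}$ functions that satisfy these conditions. Problem (3.1) is the fixed point equation for

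$$
\mathcal F_\varepsilon(W)=\mathcal L_\varepsilon^{-1}\big[\varepsilon W_\infty-\mathcal E(W)+(0,0,S:\nabla u)+g(W)\big].
$$

This is a continuous family of compact maps of $C^1(\overline{\Omega_L})$, for $\varepsilon\in[L^{-1},1]$.

The first equation of (3.1) and Lemma 3.1 show that admissible solutions satisfy $\|\nabla\rho\|_\infty<C_L$, for some constant $C_L\ge1$ depending on $L$. Define the bounded open set

$$
\mathcal U=\big\{W\in C^1(\overline{\Omega_L}):\ \|w\|_\infty+\|\nabla(u,T)\|_\infty<\delta,\ \ \|\nabla\rho\|_\infty<C_L\big\}.
$$

By Lemmas 3.1 and 3.2, every fixed point in $\overline{\mathcal U}$ satisfies

$$
\|w\|_\infty+\|\nabla(u,T)\|_\infty\lesssim|\log d|^{-1/15}.
$$

Hence, if $d_0$ is small, there is no fixed point on $\partial\mathcal U$. The Leray–Schauder degree [5] of $\mathrm{Id}-\mathcal F_\varepsilon$ on $\mathcal U$ is therefore independent of $\varepsilon$.

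To compute it, choose $\tilde W=(1,\tilde u,1)$ that satisfies the boundary conditions, with $\tilde u-u_\infty$ supported near the bump and of size $O(d)$ in $C^2$. Such a field is obtained by prescribing the boundary value $(U,Uh')$, and then a normal derivative that cancels the tangential stress. In case (I), take $\tilde W=W_\infty$.

Suppose that $W\in\overline{\mathcal U}$ solves

$$
W=\xi\mathcal F_1(W)+(1-\xi)\tilde W,\qquad0\le\xi\le1 .
$$

This is (3.1) with $\varepsilon=1$, with the terms $\mathcal E$, $S:\nabla u$ and $g$ multiplied by $\xi$, and with an extra source of size $O(d)$ in $L^1\cap L^4$. The proof of (3.3) applies and gives $\|w\|_{H^1}\lesssim d^{1/2}$. The elliptic estimates for $\mathcal L_1$, applied to $W-\tilde W$, give

$$
\|w\|_{W^{2,p}}\lesssim\|w\|_{W^{1,p}}+d\qquad(p=2,4).
$$

Thus $\|w\|_{C^1}\lesssim d^{1/2}$, and $W\notin\partial\mathcal U$. At $\xi=0$ the map is the constant $\tilde W\in\mathcal U$, so the degree is one. Consequently (3.1) has an admissible solution $W_L$ with $\varepsilon=1/L$.

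**Step 2. The limit $L\to\infty$.** By Lemmas 3.1 and 3.2, a subsequence of $W_L$ converges weakly in $W^{1,4}_{loc}$ and locally uniformly on $\overline\Omega$. The components $(u,T)$ also converge weakly in $W^{2,4}_{loc}$ and strongly in $C^1_{loc}(\overline\Omega)$. The terms containing $\varepsilon$ tend to zero in the sense of distributions. The limit $W$ therefore solves (1.4), hence (1.1), and it satisfies (1.3) in case (II). It inherits the bounds (1.5) and (1.6). In particular, $\rho$ and $T$ are bounded away from zero.

It remains to verify (1.2). Fix $r\ge2$. For large $|x|$, the set $\Omega\cap B(x,r)$ is convex and contains half of the ball, so (3.10) holds on it. Since $\nabla w\in L^4(\Omega)$, the last term of (3.10) tends to zero as $|x|\to\infty$. By (1.6),

$$
\limsup_{|x|\to\infty}|w(x)|\le C(\log r)^{-1/15}.
$$

Letting $r\to\infty$ gives the uniform convergence (1.2). Theorem 1.1 is proved. ∎
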